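# Short proofs of Emprin's obstruction criterion and depth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emprin [E] proves an obstruction criterion for gauge and homotopy equivalences. As its main application, she bounds the arities in a minimal model of the cochains of a highly connected manifold, in positive characteristic too. We give short, independent proofs of both results. The first uses one factorization and one formal differential equation. The second uses a Chern–Simons computation and one change of generators.

## 1. Results

### 1.1. The obstruction criterion

Let $\mathfrak g=\mathcal F^1\supset\mathcal F^2\supset\cdots$ be a complete dg Lie algebra over a $\mathbb Q$-algebra $R$. The gauge group $\mathfrak g_0$ acts on Maurer–Cartan (MC) elements by
$$\lambda\cdot\varphi=e^{\operatorname{ad}\lambda}\varphi-\frac{e^{\operatorname{ad}\lambda}-1}{\operatorname{ad}\lambda}\,d\lambda .$$

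An *obstruction sequence* for MC elements $\varphi,\psi$ is built as follows. Put $\varphi_1=\varphi$. Given $\varphi_r$ in the orbit of $\varphi$ with $\varphi_r\equiv\psi \bmod \mathcal F^r$, put
$$\vartheta_r=[\varphi_r-\psi]\in H_{-1}(\mathfrak g/\mathcal F^{r+1},d^\psi),\qquad d^\psi=d+[\psi,-].$$
If $\vartheta_r\neq0$, stop: the sequence has length $r$. Otherwise choose $\varphi_{r+1}$ and continue.

Now let $\mathcal C$ be a reduced conilpotent dg coproperad, or groupoid-coloured dg cooperad, over $R$. The $\Omega\mathcal C$-algebra structures on a complex $A$ are the MC elements of a complete dg Lie algebra $\mathfrak g_A$, recalled in §2.2. A *transferred structure* is a structure on $H(A)$ with $\infty$-morphisms to and from $A$ that induce the identity on homology.

An *$r$-equivalence*, or homotopy equivalence modulo $\mathcal F^{r+1}$, is a family of maps that satisfies the $\infty$-morphism equation modulo $\mathcal F^{r+1}$ and whose first component is a quasi-isomorphism.

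**Theorem A.**

**(a)** *Obstruction sequences exist, and each has length*
$$\rho(\varphi,\psi)=\sup\{r:\ \lambda\cdot\varphi\equiv\psi \bmod \mathcal F^r\text{ for some }\lambda\in\mathfrak g_0\}.$$

**(b)** *Let $(A,\varphi)$ and $(B,\psi)$ be $\Omega\mathcal C$-algebras with transferred structures $\varphi_H,\psi_H$. Identify their homologies by an isomorphism $\iota$. Then $\rho(\varphi_H,\psi_H)>r$ if and only if some $r$-equivalence $A\to B$ induces $\iota$.*

**(c)** *Suppose that $B$ contracts onto its homology. Then this is also equivalent to the existence of an $\infty$-quasi-isomorphism $(A,\varphi)\rightsquigarrow(B,\psi')$ inducing $\iota$, with $\psi'\equiv\psi \bmod\mathcal F^{r+1}$.*

Thus the length is infinite exactly when there are equivalences of every order. It equals $r$ exactly when there is one of order $r-1$ and none of order $r$. These are Lemma 1.9 and Theorems 1.11 and 2.24 of [E].

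### 1.2. The depth theorem

**Theorem B.** *Let $R$ be any commutative ring, and let $k,n\ge1$ and $\ell\ge3$ satisfy $n\le(\ell+1)k+2$. Let $A$ be a unital commutative dg algebra, or the cochain algebra of a cosimplicial commutative $R$-algebra. Assume:*

1. *$A$ contracts onto $H=H^*(A)$, and each $H^i$ is finitely generated and free;*
2. *$H^0=R\cdot 1$, and $H^i=0$ for $i<0$ and for $1\le i\le k$;*
3. *$H^n\cong R$, and all products $H^i\times H^{n-i}\to H^n$ are perfect pairings;*
4. *$\ell$ is a unit, and so is $\ell+1$ if $n=(\ell+1)k+2$.*

*Then there is a strictly unital $A_\infty$-algebra $(H,m_2,\dots,m_{\ell-1})$ with an $A_\infty$-quasi-isomorphism to $A$. For commutative $A$, hypothesis 4 may be replaced by "$2$ is a unit".*

**Corollary** ([E, Theorems 3.4 and 3.5]). *For $k,n,\ell$ as above, and a coefficient field satisfying hypothesis 4, the conclusion holds for:*

- *the singular cochains of a closed $k$-connected $n$-manifold;*
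- *the étale $\mathbb F_q$-cochains of a connected smooth proper variety $X$ over a separably closed field in which the prime $q$ is invertible, if $n=2\dim X$ and $H^i(X;\mathbb F_q)=0$ for $1\le i\le k$.*

Indeed, both algebras come from cosimplicial commutative algebras, the second through the Godement resolution. Contractions exist over a field, and finiteness and Poincaré duality give the remaining hypotheses (see [Mi, Ch. VI] for étale cohomology). For varieties, $n$ is the duality dimension, as it is in the proof in [E].

### 1.3. Previous work and what is new

Obstructions to homotopy equivalence go back to Halperin and Stasheff [HS]. Emprin's proof of Theorem A uses the graph exponential of Campos and Vallette [CV], which extends the operadic theory of [DSV]. It also uses a calculus of adjoint actions [E, 2.13–2.15].

In characteristic zero, the manifold case of Theorem B is due to Miller [M] for $\ell=3$, Crowley and Nordström [CN] for $\ell=4$, and Zhou [Z] in general. There are short proofs by Hodge homotopies [FL] and cyclic models [MSZ, §8]. These start from a commutative model, which singular cochains generally lack in positive characteristic. The later paper [E2, Corollary 3.13 and Remark 3.15] yields the formality case when $n+1,\dots,2n-4$ are units. The only earlier argument I know for the full Corollary is that of [E]. It constructs two successive gauges in coordinates and twice invokes a cyclic-sum lemma of Zhou.

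The simplifications are these.

- **Theorem A.** Part (a) condenses Emprin's argument into one identity. For (b) and (c), Lemma 1 replaces both the graph exponential theorem and the adjoint calculus.
- **Theorem B.** All unwanted operations are removed by one substitution. There are no obstruction sequences, tree formulas or explicit gauges. In the commutative case with $2$ invertible, the central step is one line.
- **A weaker hypothesis.** The unit $\ell+1$ is needed only in the extreme dimension. For example, closed $k$-connected manifolds of dimension at most $4k+1$ are formal over $\mathbb F_2$.

Our statements differ from the printed ones in three ways. Theorem A keeps track of $\iota$. Part (c) assumes a contraction, as the transfer theorem used in [E] does. Theorem B does not allow arbitrary associative algebras, as [E, Theorem 3.3] does. Section 4 shows that each statement is false without the adjustment. In particular, Zhou's cyclic-sum identity fails for general associative algebras, so our proof also supplies a step missing from the proof of the Corollary in [E].

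The ingredients have classical sources. We use Chen's formal connections [C], and change generators in the manner of Miller [M] and Stasheff [S]. Lemma 2 is a form of the constant-loop map of Jones [J]. The computation in Step 2 is modelled on those of Goodwillie [G] and Quillen [Q].

## 2. Proof of Theorem A

### 2.1. Part (a)

Let $\chi$ be an MC element with $\chi-\psi\in\mathcal F^r$. Modulo $\mathcal F^{r+1}$, the element $\chi-\psi$ is central. It is also a $d^\psi$-cycle there, since $d^\psi(\chi-\psi)=-\frac12[\chi-\psi,\chi-\psi]$. By centrality, the gauge formula factors as
$$\lambda\cdot\chi-\psi\equiv\frac{e^{\operatorname{ad}\lambda}-1}{\operatorname{ad}\lambda}\,\bigl(\chi-\psi-d^\psi\lambda\bigr)\pmod{\mathcal F^{r+1}}.$$
The operator on the right is unipotent, hence invertible. So $\chi-\psi$ is a boundary modulo $\mathcal F^{r+1}$ exactly when the orbit of $\chi$ meets $\psi+\mathcal F^{r+1}$.

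Taking $\chi=\varphi_r$, we get
$$\vartheta_r=0\iff\varphi_{r+1}\text{ exists}\iff\rho(\varphi,\psi)>r,$$
whatever choices were made earlier. ∎

### 2.2. Gauges are isotopies

We recall the definitions from [HLV]; the coloured case has the same formulas. Fix an exhaustive filtration $\mathcal I=\mathcal C_0\subset\mathcal C_1\subset\cdots$ of $\mathcal C$ as a dg coproperad. In $\operatorname{Hom}_{\mathbb S}(\mathcal C,\operatorname{End}^A_B)$, let $\mathcal F^r$ consist of the maps vanishing on $\mathcal C_{r-1}$. When $B=A$, put $\mathfrak g_A=\mathcal F^1$.

The composite $g\circledcirc f$ splits an element of $\mathcal C$ into two levels and labels them by $g$ and $f$. It is associative with unit $1$. It is a convergent sum of multilinear chain maps that add filtration degrees. Write $(g;x)\circledcirc f$ and $g\circledcirc(f;x)$ for its derivatives in $g$ and in $f$, in the direction $x$. Then
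$$x\lhd f=(1;x)\circledcirc f,\qquad f\rhd x=f\circledcirc(1;x),\qquad x\star y=(1;x)\circledcirc(1;y),$$
and the bracket is the commutator of $\star$.

A degree zero element $f$ is an $\infty$-morphism $\varphi\rightsquigarrow\psi$ when its *defect*
$$D(f)=f\rhd\varphi-\psi\lhd f-df$$
vanishes. Differentiating associativity and using the Leibniz rule gives
$$D(g\circledcirc f)=(g;D(g))\circledcirc f+g\circledcirc(f;D(f)).$$
So $\infty$-morphisms compose, and so do $r$-equivalences.

**Lemma 1.** *For $\mathfrak g=\mathfrak g_A$, there is a bijection $\lambda\mapsto f_\lambda$ from $\mathfrak g_0$ to $1+\mathfrak g_0$ such that $f_\lambda:\chi\rightsquigarrow\lambda\cdot\chi$ for every MC element $\chi$. Moreover, $f_\lambda$ is an $r$-equivalence from $\chi$ to $\chi'$ if and only if $\lambda\cdot\chi\equiv\chi' \bmod\mathcal F^{r+1}$.*

*Proof.* Solve
$$f'(t)=\lambda\lhd f(t),\qquad f(0)=1,$$
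recursively in powers of $t$. The coefficient of $t^j$ is a $j$-linear expression in $\lambda$ and lies in $\mathcal F^j$. Put $f_\lambda=f(1)$. Since $f_\lambda=1+\lambda+(\text{terms of order}\ge2\text{ in }\lambda)$, successive approximation shows that $\lambda\mapsto f_\lambda$ is bijective.

The path $\chi(t)=(t\lambda)\cdot\chi$ has derivative $[\lambda,\chi(t)]-d\lambda$. If $\varepsilon^2=0$, the definitions therefore give
$$1+\varepsilon\lambda:\ \chi(t)\rightsquigarrow\chi(t+\varepsilon),\qquad (1+\varepsilon\lambda)\circledcirc f(t)=f(t+\varepsilon).$$

Let $D(t)$ be the defect of $f(t)$ as a map from $\chi$ to $\chi(t)$. Then $D(0)=0$. Suppose $D(t)\equiv0 \bmod t^j$. Composing $\infty$-morphisms over $R[t,\varepsilon]/(t^j,\varepsilon^2)$ gives $D(t+\varepsilon)=0$ over that ring. Thus $D'(t)\equiv0 \bmod t^j$, and so $D(t)\equiv0 \bmod t^{j+1}$. By induction $D(t)=0$, and we set $t=1$.

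Finally, the defect of $f_\lambda$ from $\chi$ to $\chi'$ is $(\lambda\cdot\chi-\chi')\lhd f_\lambda$. The map $x\mapsto x\lhd f_\lambda$ is the identity plus a map that raises filtration. This proves the last claim. ∎

### 2.3. Parts (b) and (c)

Write $H$ for the common homology. By composing with the transfer maps, an $r$-equivalence inducing $\iota$ exists if and only if some element of $1+(\mathfrak g_H)_0$ is an $r$-equivalence from $\varphi_H$ to $\psi_H$. By Lemma 1, this means $\rho(\varphi_H,\psi_H)>r$. This proves (b).

For (c), let $i:H\to B$ and $p:B\to H$ be the maps of the contraction. They embed $\mathfrak g_H$ in $\mathfrak g_B$ as a dg Lie subalgebra and split the filtered complex as $\mathfrak g_B=\mathfrak g_H\oplus\mathfrak k$. The complement of $\operatorname{End}_H$ in $\operatorname{End}_B$ is contractible. Averaging a contraction over the symmetric groups gives a filtered contraction $h$ of $\mathfrak k$.

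Suppose that the $\mathfrak k$-component $\kappa$ of an MC element lies in $\mathcal F^j$. The MC equation gives $d\kappa\in\mathcal F^{j+1}$, so the gauge $h\kappa\in\mathcal F^j$ moves that component into $\mathcal F^{j+1}$. Iterating and passing to the limit, we find $\mu$ with $\chi:=\mu\cdot\psi\in\mathfrak g_H$. For any structure in $\mathfrak g_H$, both $i$ and $p$ are strict morphisms. Hence $\chi$ is a transferred structure for $\psi$.

If an $r$-equivalence inducing $\iota$ exists, (b) gives $\lambda$ with $\chi':=\lambda\cdot\varphi_H\equiv\chi \bmod\mathcal F^{r+1}$. The required morphism is
$$(A,\varphi)\rightsquigarrow(H,\varphi_H)\overset{f_\lambda}{\rightsquigarrow}(H,\chi')\xrightarrow{\,i\,}(B,\chi')\overset{f_{-\mu}}{\rightsquigarrow}(B,(-\mu)\cdot\chi').$$
Conversely, a morphism as in (c) is an $r$-equivalence. ∎

## 3. Proof of Theorem B

Commutators are graded. A *trace* is a linear map that kills commutators.

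### 3.1. Cochains have a trace up to homotopy

For a dg algebra $A$, let $\mathrm BA=\bigoplus_{j\ge1}(sA)^{\otimes j}$, with $|sx|=|x|-1$ and
$$m_1(sx)=s\,dx,\qquad m_2(sx,sy)=(-1)^{|x|-1}s(xy).$$
Let $b'$ be the resulting bar differential. Let $t$ move the last letter to the front, with its Koszul sign. On words of length $j$, put
$$N=1+t+\dots+t^{j-1},\qquad b=b'+(m_2\otimes1^{\otimes j-2})\,t,$$
with $b=b'$ for $j=1$. We use the standard identities [L, §2.1]
$$b^2=b'^2=0,\qquad b(1-t)=(1-t)b',\qquad b'N=Nb,\qquad(1-t)N=0.\tag{1}$$

**Lemma 2.** *Let $A$ be commutative, or the cochain algebra of a cosimplicial commutative algebra. Let $\int:A\to R$ kill coboundaries. There are linear forms $\tau_0,\tau_1,\tau_2$ on $\mathrm BA$ with*
$$\tau_0(sx)=\textstyle\int x,\qquad \tau_0b=0,\qquad \tau_1b'=\tau_0(1-t),\qquad \tau_2b=\tau_1N.$$

*Proof.* If $A$ is commutative, let $\tau_0$ vanish on words of length at least two, and take $\tau_1=\tau_2=0$.

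Otherwise we use the acyclic models theorem in the following form. In the complex of natural maps $C_*(X)\to C_*(X)^{\otimes j}$ on simplicial sets, every cycle of positive degree is a boundary. So is every cycle of degree zero that vanishes on $C_0(\mathrm{point})$. Such natural maps are formulas in faces and degeneracies. They therefore define operations $A^{\otimes j}\to A$, compatibly with differentials, composition and permutations. This is the Eilenberg–Zilber operad [HiS].

We construct natural operations $\theta_i:\mathrm BA\to sA$ of degree $-i$, with $\theta_0$ the identity on $sA$, such that
$$\theta_0b-m_1\theta_0=0,\qquad\theta_1b'+m_1\theta_1=\theta_0(1-t),\qquad\theta_2b-m_1\theta_2=\theta_1N.$$
Induct first on $i$ and then on the word length $j$. By (1) and the equations already solved, the obstruction at stage $(i,j)$ is a natural cycle of degree $i+j-2$. It is thus a boundary when $i+j>2$. At $(1,1)$ it is zero. At $(0,2)$ it is the commutator of the cup product, which vanishes in degree zero on a point. So the $\theta_i$ exist, and we put $\tau_i=\int s^{-1}\theta_i$. ∎

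### 3.2. The minimal model as a free algebra

Apply the homotopy transfer theorem [K] to the nonunital subalgebra formed by $A^{\ge2}$ and a complement of the cocycles in $A^1$. We obtain a minimal $A_\infty$-structure on $H^{>0}$ and a morphism to $A$. Adjoining a unit gives a strictly unital minimal model of $A$.

Dually, put $V_i=(H^{i+1})^\vee$ for $i\ge0$, placed in cohomological degree $-i$. The structure is a differential $\partial$ on the free algebra $T(V)$, with decomposable values. The length $p$ part of $\partial|_V$ is dual to $m_p$. The morphism to $A$ is a degree one element
$$\tilde\alpha\in A\,\widehat\otimes\,T(V)_{>0},\qquad d\tilde\alpha+\partial\tilde\alpha+\tilde\alpha^2=0.\tag{2}$$
Changing the free generators by decomposable elements gives an isomorphic $A_\infty$-structure. So we must find generators whose differentials involve only words of length less than $\ell$. Call these words *short*.

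By duality, $V=W\oplus Ru$, where $|u|=n-1$ and $W$ lies in degrees $k,\dots,n-2-k$. We may assume $W\neq0$. Put
$$T=T(W),\qquad\omega=\partial u\in T_{n-2}.$$
For $w\in W$, we have $|\partial w|\le n-3-k<\ell k$. Hence $\partial w$ is short for any choice of generators, and only $\omega$ matters.

Fix a homogeneous basis of $W$. Define the *excess* of a word to be its degree minus $k$ times its length. Excess is nonnegative and additive. Call a word *long* if it has degree $n-2$ and is not short. The bound on $n$ gives:

> A long word has excess at most $k$. Its length is $\ell$ or $\ell+1$, and the latter requires $n=(\ell+1)k+2$.

Let $Q$ be the quotient of $T_{n-2}$ by the short words, commutators and $\partial$-boundaries of $T$ in that degree. Let $z:T\to Q$ be the projection, extended by zero in other degrees. It is a trace and kills all words of excess greater than $k$. We first show that $z(\omega)=0$, and then change generators.

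### Step 1. Two ideals

Let $I\subset T$ be the ideal generated by $\partial W$ and $T_{>n-2}$. Then
$$z(I)=0.$$
Indeed, if a generator $v$ has $\partial v\ne0$, then $|v|\ge2k+1$. Every word containing $v$ then has excess greater than $k$. So $z$ kills each term on the right of
$$x(\partial v)y=\pm\partial(xvy)\pm(\partial x)vy\pm xv(\partial y).$$

Let $\alpha\in A\otimes T$ be the part of $\tilde\alpha$ of $T(V)$-degree at most $n-2$. By (2), its curvature satisfies
$$F:=d\alpha+\alpha^2\equiv\nu\otimes\omega\pmod{A\otimes I}.\tag{3}$$
Here $\nu$ is, up to sign, the coefficient of $u$ in $\tilde\alpha$. It is a cocycle whose class generates $H^n$. The contraction gives a form $\int:A\to R$ that kills coboundaries and has $\int\nu=1$.

*If $A$ is commutative and $2$ is a unit, we already get $z(\omega)=0$:* apply $\int\otimes z$ to (3), noting that it kills $d\alpha$ and $\alpha^2=\frac12[\alpha,\alpha]$. In that case, go to Step 3.

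In general, let $P$ be the ideal spanned by the words of excess at least $k$, and put
$$J=I+R\omega+P.$$
This is an ideal, and $F\in A\otimes J$. Since $J^2\subset I+P^2$, we have $z(J^2)=0$.

In any fixed degree $m$, all words outside $P$ have the same length $\lfloor m/k\rfloor$. As $J$ contains $P$, it follows that $J$ is graded by length, and hence so is $J^2$.

Let $\pi_j$ be the projection onto length $j$, and let $E=\sum j\pi_j$ be the Euler derivation of $T$. Put
$$\zeta=\sum_j\frac1j\,z\pi_j,$$
summing over the lengths of long words. Hypothesis 4 is used only here. Then $\zeta$ is a trace, and
$$E(J)\subset J,\qquad\zeta(J^2)=0,\qquad\zeta E=z.$$

### Step 2. The class $z(\omega)$ vanishes

The trace $\zeta$ induces a map $\zeta_*:\mathrm B(A\otimes T)\to\mathrm BA\otimes Q$. It collects the factors from $T$ on the right, with Koszul signs, and applies $\zeta$ to their product. This map commutes with $b'$ and $t$, hence with $b$ and $N$. Define $z_*$ in the same way. If $E$ acts on bar words as a derivation, then $\zeta_*E=z_*$.

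Write bar words by juxtaposition, and put
$$a=s\alpha,\quad\sigma=s(E\alpha),\quad f=sF,\quad y=s\bigl((E\alpha)F\bigr),\quad e=1+a+aa+\cdots.$$
The letters $a,\sigma,y$ are even. All sums below become finite after applying $\zeta_*$ or $z_*$, since every letter has positive degree in $T$.

We have $b'e=efe$. The terms of $b$ or $b'$ that involve a letter $sx$, alone or with a neighbouring $a$, combine into
$$\nabla(sx)=m_1(sx)+m_2(a,sx)+m_2(sx,a)=s(dx+[\alpha,x]).$$
The Bianchi identity gives $\nabla f=0$. Applying $E$ to the definition of $F$ gives $\nabla\sigma=Ef$. It follows that $\nabla y=s\bigl((EF)F\bigr)$.

Write $\equiv$ for equality modulo terms with two factors from $\{F,EF\}$. Such terms are killed by $\zeta_*$, because $\zeta(J^2)=0$. We have
$$
\begin{aligned}
b(\sigma e)&=(Ef)e+\sigma efe,\\
(1-t)(e\sigma efe)&=\sigma efe-fe\sigma e,\\
b'(e\sigma efe)&\equiv eye=N(ye),\\
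b(ye)&=(\nabla y)e+yefe\equiv0.
\end{aligned}
$$
The first and fourth lines are direct expansions. The second telescopes. In the third, differentiating an $e$ produces a second $f$, the terms at $\sigma$ give $Ef$, and those at $f$ give zero. Only $m_2(\sigma,f)=y$ remains.

Subtracting the second line from the first gives
$$E(fe)=(Ef)e+fe\sigma e=b(\sigma e)-(1-t)(e\sigma efe).$$
Apply $\tau_0\zeta_*$, and use Lemma 2 with the third and fourth lines:
$$\tau_0z_*(fe)=-\tau_1b'\zeta_*(e\sigma efe)=-\tau_1N\zeta_*(ye)=-\tau_2b\,\zeta_*(ye)=0.$$

On the other hand, $z(I)=0$ and $\omega T_{>0}\subset I$. So (3) gives $z_*(fe)=s\nu\otimes z(\omega)$. Since $\tau_0(s\nu)=1$, we conclude that $z(\omega)=0$.

### Step 3. One substitution

We now know that, for some $g\in T_{n-1}$, the element $\omega-\partial g$ is a linear combination of short words and of commutators $[x,y]$ of words with $xy$ long. For degree reasons $g$ is decomposable, so $\partial g$ has no quadratic part.

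A long word has at most one letter of degree at least $2k$. By antisymmetry, we may suppose that $x$ has none. Repeated use of
$$[x_1x_2,y]=[x_1,x_2y]\pm[x_2,yx_1]$$
then gives
$$\omega-\partial g=(\text{short words})+\sum_w[w,c_w].$$
Here $w$ runs over the basis letters with $|w|<2k\le n-2-|w|$, and each $wc_w$ is a combination of long words. In particular, $c_w$ is decomposable.

The quadratic part of $\omega$ is dual to the Poincaré pairing. It is therefore nondegenerate and, since $H$ is graded commutative, graded antisymmetric. Choose the basis $w^*$ dual to the letters $w$ in the complementary degrees $n-2-|w|$. These degrees are at least $2k$, so the letters $w^*$ are distinct from the letters $w$. The quadratic part is then $\sum_w[w,w^*]$ plus terms containing no $w^*$.

Since $|w^*|>n-2-2k$, no word of degree $n-2$ and length at least three contains a letter $w^*$. Hence
$$\partial(u-g)=\sum_w[w,\,w^*+c_w]+\eta,$$
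where $\eta$ is a combination of short words containing no $w^*$.

Replace the generators $u$ and $w^*$ by $u-g$ and $w^*+c_w$, and keep the others. In the new generators, the differential of the top generator is short. This proves Theorem B. ∎

## 4. The three adjustments are necessary

**The isomorphism $\iota$.** Let $A=B$ be a graded associative $\mathbb Q$-algebra with zero differential and nonzero product, and take $\iota=2\,\mathrm{id}$. After identification by $\iota$, the two binary products differ. So $\rho=1$, although $A$ and $B$ are isomorphic.

**The contraction in A(c).** Let $R=\mathbb Q[x]/(x^2)$, and let $K$ be the complex $\cdots\xrightarrow{x}R\xrightarrow{x}R\xrightarrow{x}\cdots$. It is acyclic. It is not contractible, since $K\otimes_R\mathbb Q$ has zero differential.

Let $H=Ra\oplus Re$, in homological degrees $1$ and $4$. Let $A$ be $H$ with the single operation $m_3(a,a,a)=e$. Let $B=H\oplus K\oplus\Sigma^4K$, with only the products $e\cdot\kappa=\Sigma^4\kappa$ for $\kappa\in K$. The zero structure on $H$ is a transferred structure for $B$, and $\rho=2$.

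Suppose that $f:A\rightsquigarrow(B,\psi')$ is an $\infty$-quasi-isomorphism, where $\psi'$ has the same binary product as $B$. Put $a'=f_1(a)$. The morphism equation in arity three shows that the coefficient of $e$ in $\psi'_3(a',a',a')$ is a unit. Left multiplication by $a'$ is zero. So the Stasheff identity on $(a',a',a',\kappa)$ makes multiplication by $e$ null-homotopic. This would make $K$ contractible, a contradiction.

**The commutativity assumption in Theorem B.** Let $A$ have $\mathbb Q$-basis $1,x,y,a,x^2,\nu$, in degrees $0,3,5,5,6,8$. Put
$$da=x^2,\qquad xa=xy=-yx=\nu,\qquad ax=0,$$
and let the other basis elements be closed. Its cohomology ring is $H^*(S^3\times S^5)$. It satisfies all hypotheses of [E, Theorem 3.3] with $k=2$, $\ell=3$ and $n=8$.

Here $m_3(x,x,x)=\pm\nu$. The free model therefore has $\partial u=\pm[v,w]\pm v^3$, with $|v|=2$ and $|w|=4$. The induced differential on its graded commutative quotient is nonzero. For the formal model, $\partial u=\pm[v,w]$, and the induced differential is zero. Hence $A$ is not formal.
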